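\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newenvironment{proof}{\noindent{\em Proof.}}{\qed}

\begin{document}

\title{How Slowly Can Selfish Groups Settle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a uniform coloring game, each of $n$ players seeks the largest group that contains none of her enemies, and up to $k$ players may move together. The game always stabilizes, and for $k\le 3$ it does so in polynomially many steps. Ducoffe, Mazauric and Chaintreau proved, by a long construction, that for $k=4$ it can last $n^{\Omega(\log n)}$ steps.

We prove their theorem by one short induction that follows six group sizes. The argument gives the stronger lower bound $2^{\lfloor\sqrt{n/2}\rfloor-2}$, which matches the known upper bound up to a constant factor in the exponent. The worst-case convergence time is therefore $\exp(\Theta(\sqrt n))$ for every $k\ge4$.
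\end{abstract}

\section{Introduction}

People who share information in groups want a large audience, but they also want to keep certain individuals out of it. When nobody assigns the groups, they take shape through a series of self-interested moves, some made alone and some agreed among a few people. The stable outcomes of such a process are useful predictions only if they are reached in reasonable time.

The \emph{uniform coloring game} is a minimal model of this situation. Any two players are friends or enemies. Each player belongs to one group, enemies stay apart, and a player's utility is the number of friends in her group. In one step, at most $k$ players move to a common group, provided that all of them gain. Those left behind may lose. For instance, given four groups of three friends, one member of each may leave to found a group of four. Four players then gain one unit each, and eight lose one unit each.

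This paper asks how long such a process can last, and in particular why it becomes so much slower when $k$ reaches $4$. We write $L(k,n)$ for the largest possible number of steps with $n$ players.

\subsection{Related works and our contributions}

Panagopoulou and Spirakis~\cite{PS} proved polynomial convergence for $k=1$. Escoffier, Gourv\`es and Monnot~\cite{EGM} and Kleinberg and Ligett~\cite{KL} extended this to $k\le3$ with potential functions, and left the case $k\ge4$ open. Ducoffe, Mazauric and Chaintreau~\cite[Theorem~4]{DMC} answered the question by proving
\[
L(4,n)=\Omega\bigl(n^{\Theta(\ln n)}\bigr).
\]
This result also appears in their later paper with Bermond~\cite{BCDM}. We know of no better lower bound and no essentially different proof. The best known upper bound is the number of integer partitions of $n$, which is $\exp(\Theta(\sqrt n))$~\cite{DMC}.

The proof in~\cite{DMC} nests sequences of moves called \emph{cascades}. Each level concatenates many shifted copies of the previous one, and then corrects the result by individual moves. Seven claims establish the base of the recursion, preserve the symmetry and shape of the net effect, bound the number of groups needed at intermediate times, and count the steps. The net effect spreads over a wider range of sizes at each level, and the construction has $O(\log n)$ levels.

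\textbf{Our contribution:}
We choose a different statement for the induction: \emph{a long sequence has exactly the same net effect as one player moving between two groups of equal size $s$}. Such a sequence for size $s$ consists of two such sequences for size $s-1$, followed by two moves. The net effect never widens and the supply of smaller groups is restored, so no further invariant is needed. The recursion runs for about $\sqrt{n/2}$ levels and at least doubles the length at each of them (Section~\ref{sec:four}).

Several ingredients are taken from~\cite{DMC}: the game without enemies, a starting partition with a few groups of every small size, the two kinds of moves, and the idea of nesting sequences recursively. Our proof of the lower bound uses no result from that paper or any other.

\medskip
For $k=3$, the bound $L(3,n)=\Omega(n^2)$ is obtained in~\cite[Theorem~3]{DMC} from a separate cascade with four levels.

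\textbf{Our contribution:}
As a by-product, our induction with one recursive call in place of two recovers this bound as well (Section~\ref{sec:three}).

\medskip
\textbf{Additional related work:}
Long improvement sequences are known in other models of coalition formation. Zech and Bullinger~\cite{ZB} use a binary counter for individual moves in weighted hedonic games. Elkind, Ghosh and Goldberg~\cite{EGG} obtain $2^{\Omega(\sqrt n)}$ steps in a model of deliberation, where the number of agents who move in one step is unbounded. In our construction all weights are equal and at most four players move at a time.

\section{Uniform coloring games}
\label{sec:model}

\paragraph{Players and groups}
The $n$ players are the vertices of a \emph{conflict graph}, whose edges join enemies. A \emph{partition} $P$ divides them into $n$ groups, some possibly empty, none of which contains two enemies. A player in a group of size $s$ has utility $s-1$. We denote by $Q(P)$ the multiset of the $n$ group sizes, zeros included.

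\paragraph{Moves of the game}
In a \emph{$k$-deviation}, at least one and at most $k$ players leave their groups and all join one other group, which may be empty. Each of them must end in a group strictly larger than the one she was in before. The game starts with every player alone and applies $k$-deviations, in any order, until none is available. As in~\cite{DMC}, $L(k,n)$ is the greatest length of such a sequence over all conflict graphs with at most $n$ vertices. A $k$-deviation is also a $(k+1)$-deviation, so $L(k,n)$ is nondecreasing in $k$.

\paragraph{The game without enemies}
Our lower bounds use the conflict graph with no edges. In this game every partition can be reached from the initial one by $1$-deviations: assemble each group by letting its members, still alone, join it one at a time. We may therefore start from any partition we like.

\section{Convergence time: How long can deviations go on?}
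\label{sec:time}

We first recall the upper bound from~\cite{DMC}. It serves only to show how close our lower bound is to optimal, and its short proof is in the Appendix.

\begin{lemma}[\cite{DMC}]
\label{lem:upper}
$L(k,n)=O\bigl(\exp(\pi\sqrt{2n/3})/n\bigr)$, uniformly in $k$.
\end{lemma}

Table~\ref{tab:bounds} compares our results with the earlier ones.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
$k$ & Earlier bounds & \multicolumn{2}{c|}{\textbf{This paper}}\\
\hline
$3$ & $\Omega(n^2)$ \cite{DMC}, \ $O(n^3)$ \cite{EGM,KL} & shorter proof of $\Omega(n^2)$ & Theorem~\ref{thm:three}\\
\hline
$\ge4$ & $n^{\Omega(\log n)}$, \ $\exp(O(\sqrt n))$ \cite{DMC} & $\exp(\Theta(\sqrt n))$ & Theorem~\ref{thm:four}\\
\hline
\end{tabular}
\caption{Bounds on $L(k,n)$ for $k\ge3$.}
\label{tab:bounds}
\end{table}

\subsection{Lower bound for k $\geq$ 4}
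\label{sec:four}

\begin{theorem}
\label{thm:four}
For all $k\ge4$ and $n\ge2$, we have $L(k,n)\ge 2^{\lfloor\sqrt{n/2}\rfloor-2}$.
\end{theorem}

Since $(\ln n)^2=o(\sqrt n)$, this gives $L(4,n)=\Omega(n^{c\ln n})$ for every constant $c$, and hence Theorem~4 of~\cite{DMC}. Together with Lemma~\ref{lem:upper}, it gives $L(k,n)=\exp(\Theta(\sqrt n))$ for every $k\ge4$.

The proof takes place in the game without enemies. It needs one definition and one lemma.

\begin{definition}
Let $s\ge1$. A sequence of deviations from $P$ to $P'$ is an \emph{$s$-transfer} if $Q(P')$ is obtained from $Q(P)$ by replacing two entries $s,\,s$ with $s+1,\,s-1$.
\end{definition}

For example, when one player moves from a group of size $s$ to another group of size $s$, she performs a $1$-deviation that is an $s$-transfer. A longer transfer may rearrange many groups, since only the final multiset of sizes is prescribed.

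\begin{lemma}
\label{lem:four}
Let $s\ge1$. If $P$ has at least two groups of size $s$ and at least four groups of each size $1,\dots,s-1$, then there is an $s$-transfer from $P$ that consists of $4$-deviations and has length at least $2^{s-2}$.
\end{lemma}

\begin{proof}
We use induction on $s$. For $s\le2$, the single move above suffices. For $s\ge3$, we change six entries of $Q(P)$ in four stages. New values are underlined.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cccccc}
\text{start} & s & s & s-1 & s-1 & s-1 & s-1\\
\text{after (a)} & s & s & \underline{s} & \underline{s-2} & s-1 & s-1\\
\text{after (b)} & s & s & s & s-2 & \underline{s} & \underline{s-2}\\
\text{after (c)} & s & s & s & \underline{s-1} & s & \underline{s-3}\\
\text{after (d)} & \underline{s-1} & \underline{s-1} & \underline{s-1} & s-1 & \underline{s-1} & \underline{s+1}
\end{array}
\]
The rest of the multiset is the same in all five rows, and it contains at least four copies of each of $1,\dots,s-2$.
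\begin{itemize}
\item Stages (a) and (b) are $(s-1)$-transfers, each of length at least $2^{s-3}$. The induction hypothesis provides them, because each starts with at least two groups of size $s-1$ and at least four groups of each size $1,\dots,s-2$.
\item In stage (c), one player moves between two groups of size $s-2\ge1$. This is a $1$-deviation.
\item In stage (d), one player from each of four groups of size $s$ joins a group of size $s-3$, which is empty if $s=3$. These players end in a group of size $s+1>s$, so this is a $4$-deviation.
\end{itemize}
As a multiset, the last row is the first row with $s,\,s$ replaced by $s+1,\,s-1$. The whole sequence is therefore an $s$-transfer, and its length is at least $2\cdot2^{s-3}=2^{s-2}$.
\end{proof}

\begin{proof}~[Theorem~\ref{thm:four}]
Let $s=\lfloor\sqrt{n/2}\rfloor\ge1$. Assemble two groups of size $s$ and four groups of each size $1,\dots,s-1$. This takes $2s+4\binom{s}{2}=2s^2\le n$ players, and the others stay alone. By Lemma~\ref{lem:four}, the game can continue for at least $2^{s-2}$ steps.
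\end{proof}

\subsection{Lower bound for k $=$ 3}
\label{sec:three}

The proof above shows the role of the fourth player. Stage (d) uses four groups of size $s$, while an $s$-transfer uses up only two. The other two must be produced along the way, and each is produced by a recursive call. If the last stage involves three players from three groups, only one group is missing. There is then a single recursive call, and the length of the transfer is linear in $s$. Performing $\Omega(n^{3/2})$ such transfers, with $s$ of order $\sqrt n$, gives the following result. The full proof is in the Appendix.

\begin{theorem}[\cite{DMC}]
\label{thm:three}
$L(3,n)=\Omega(n^2)$.
\end{theorem}

\section{Appendix: remaining proofs of Section~\ref{sec:time}}

Neither proof below is needed for Theorem~\ref{thm:four}.

\medskip
\begin{proof}~[Lemma~\ref{lem:upper}]
We follow the argument of~\cite{DMC}. Let $\lambda_i$ be the number of groups of size $i$, and consider a deviation after which the receiving group has size $m$. Every group that gains or loses a player had size less than $m$ before the deviation. Hence $\lambda_m$ increases by one, and $\lambda_i$ is unchanged for $i>m$. So $(\lambda_n,\dots,\lambda_1)$ increases lexicographically, and no multiset of sizes occurs twice. It follows that $L(k,n)$ is less than the number $p(n)$ of integer partitions of $n$. By~\cite{HR}, $p(n)\sim \exp(\pi\sqrt{2n/3})/(4\sqrt3\,n)$.
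\end{proof}

\begin{proof}~[Theorem~\ref{thm:three}]
Consider the game without enemies. We first show that if $P$ has at least two groups of each size $1,\dots,s$, then there is an $s$-transfer from $P$ that consists of $3$-deviations and has length at least $s-1$. For $s\le2$, one move suffices. For $s\ge3$, change four entries of $Q(P)$ as follows:
\[
(s,\ s,\ s-1,\ s-1)\ \longrightarrow\ (s,\ s,\ s,\ s-2)\ \longrightarrow\ (s-1,\ s-1,\ s-1,\ s+1).
\]
The first arrow is an $(s-1)$-transfer of length at least $s-2$, given by induction. The second is the $3$-deviation in which one player from each of three groups of size $s$ joins a group of size $s-2$. Together they form the required $s$-transfer.

Now let $n\ge15$ and $m=\lfloor\sqrt{n/15}\rfloor$. Assemble a partition whose multiset of sizes contains two \emph{reserve} entries of each value $1,\dots,3m-1$ and, in addition, $3m$ \emph{active} entries equal to $2m$. This takes $3m(3m-1)+6m^2\le n$ players. As long as two active entries have a common value $s$ with $m<s<3m$, turn them into $s+1$ and $s-1$ by the transfer above. The reserve makes each transfer possible and is intact after it. Each transfer has length at least $s-1\ge m$.

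The active entries stay in $[m,3m]$ and move like chips in the chip-firing game on a line~\cite{ALSSTW}, so we count the transfers with the usual sum of squares. The sum of $(q-2m)^2$ over the active entries $q$ starts at $0$, is bounded, and increases by exactly $2$ with each transfer. The process therefore stops. At that point at most $2m-1$ active entries lie strictly between $m$ and $3m$. More than $m$ of them thus equal $m$ or $3m$, and the sum is at least $m^3$. There were at least $m^3/2$ transfers, so $L(3,n)\ge m^4/2=\Omega(n^2)$.
\end{proof}

\end{document}
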